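\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\ku}{\mathit{ku}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{introA}{Theorem~\ref{thm:map}}
\newtheorem*{introB}{Theorem~\ref{thm:hass}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}
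\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[The AHSS-to-Adams map by counting dimensions]{The Atiyah--Hirzebruch-to-Adams map and the hastened Adams spectral sequence by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55T15, 55N20}

\begin{document}

\begin{abstract}
Debray--Ye--Yu map the Atiyah--Hirzebruch filtration of a $\ko$-module to its Adams filtration, and use this map to build a hastened Adams spectral sequence for the Postnikov truncations of $\ko$. We give short proofs of both theorems, and of their analogues for the connective Adams summand. The only facts about $K$-theory that enter are Bott periodicity and Wood's cofiber sequence. The key step is a count of dimensions; no Steenrod operation or Ext group has to be computed.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

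Supercohomology, the Pontrjagin dual of $\tau_{\le 2}\ko$, appears in the classification of fermionic topological phases and of fusion $2$-categories. It is awkward to compute: the Atiyah--Hirzebruch spectral sequence hides extensions, and in the Adams spectral sequence the truncation creates extra differentials. Debray--Ye--Yu~\cite{DYY26} get around this with a \emph{hastened Adams spectral sequence} (HASS), a device due to Behrens--Hill--Hopkins--Mahowald~\cite[\S 3]{BHHM08} and Bruner--Rognes~\cite[\S 12.6]{BR21}. Their construction needs two things:
\begin{enumerate}
\item compatible lifts of the connective covers of $\ko$ into the Adams tower of $\ko$, and
\item the fact that these lifts are injective on $\ko$-module homology.
\end{enumerate}
In~\cite{DYY26}, the first is deduced from the known $\cA(1)$-module structure on the cohomology of each cover. The second uses in addition Milgram's modules and their tensor products, a $\ko$-linear version of Margolis' splitting theorem, and the Adams chart of $\ko$. The purpose of this paper is to obtain both without any of these inputs.

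\subsection*{Main results}
Let $(R,p)$ be either $(\ko,2)$ or $(\ell,p)$, where $\ell$ is the connective Adams summand at a prime $p$. For $x\ge 0$, let $g(x)$ be the number of nonzero groups among $\pi_0R,\dots,\pi_{x-1}R$. We reprove the two main theorems of~\cite{DYY26}. They are summarized here and stated in full in the body of the paper.

\begin{introA}
There is a natural map $\AH_\bullet(M)\to\Ad_{g(\bullet)}(M)$ from the Atiyah--Hirzebruch filtration of an $R$-module $M$ to its reindexed Adams filtration. Once the target is completed, it induces $p$-completion on abutments.
\end{introA}

\begin{introB}
If $M$ is bounded below and of finite type, the HASS converges strongly to $\pi_*(\tau_{\le n}R\wedge_R M)^\wedge_p$. Its $E_2$-page is a functor of the cohomology of $M$, and lies in a long exact sequence with the Adams $E_2$-pages of $M$ and $\tau_{\ge n+1}R\wedge_R M$.
\end{introB}

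Here is the idea for $\ko$. Write $d(X)$ for the total dimension of $\pi_*(H\F_2\wedge_{\ko}X)$. Up to suspension, consecutive connective covers of $\ko$ differ by a copy of $\ku$, and $d(\ku)=2$. So in one Bott period $d$ starts at $1$, moves by at most $2$ at each step, and returns to $1$: it is bounded by $1,3,5,3,1$. The Postnikov layers between these covers have dimensions
\[
4=1+3,\qquad 8=3+5,\qquad 8=5+3,\qquad 4=3+1.
\]
This leaves no room for cancellation in the long exact sequences, so every map in the tower of covers is zero on homology. The lifts in~(1) exist for that reason. For~(2), the same vanishing reduces injectivity to a statement about the bottom homotopy class, which we verify by counting Postnikov layers.

That the maps between the covers vanish on homology is classical. It goes back to Stong~\cite{Sto63}; see~\cite[Proposition 3]{Bru12} and~\cite[\S 5]{Bak20}. The closest precedent for our argument is a note of Bruner~\cite{Bru12}, which constructs the cofiber sequences of Lemma~\ref{lem:wood} and credits the first one to Snaith. Bruner derives them from the cohomology of the covers. We go in the opposite direction, and so give an independent proof of them. Extracting homology from an equivalence of Wood type is also the strategy of Mathew~\cite{Mat16}. What we believe to be new is the dimension count in \S\ref{ss:real} and the short proof of injectivity in \S\ref{ss:inj}. The remaining steps are formal and follow~\cite{DYY26, BHHM08, BR21}; we include their proofs.

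\subsection*{Outline}
In \S\ref{ss:cast} we fix notation and state Theorem~\ref{thm:map}. We show that the maps between covers vanish on homology in \S\ref{ss:complex} for $\ell$ and in \S\ref{ss:real} for $\ko$, and deduce the theorem in \S\ref{ss:build}. In \S\ref{ss:tower} we define the HASS and state Theorem~\ref{thm:hass}, which we prove in \S\ref{ss:inj} and \S\ref{ss:E2}.

\section{Comparing the two filtrations}

The goal of this section is Theorem~\ref{thm:map}. All of its content lies in Proposition~\ref{prop:ghost}.

\subsection{The cast}\label{ss:cast}
We work in the $\infty$-category $\Mod_R$. Thus maps are $R$-linear, $[X,Y]$ denotes homotopy classes of such maps, and $\wedge$ means $\wedge_R$. Let $H=H\F_p$, an $E_\infty$-$R$-algebra, and put
\[
h_*X=\pi_*(H\wedge X),\qquad h^kX=[X,\Sigma^kH].
\]
We use three generalities, valid over any connective $E_\infty$-ring with $\pi_0$ equal to $\Z$ or $\Z_{(p)}$; see~\cite[Chapter IV]{EKMM97}.
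\begin{itemize}
\item The homotopy category of $H$-modules is the category of graded $\F_p$-vector spaces. Hence we have the K\"unneth formula $h_*(X\wedge Y)\cong h_*X\otimes h_*Y$, and for each $H$-module $V$,
\begin{equation}\label{eq:uct}
[X,V]\cong\Hom_{\F_p}(h_*X,\pi_*V).
\end{equation}
\item (Hurewicz.) If $\pi_kX=0$ for $k<n$, then $h_kX=0$ for $k<n$ and $h_nX\cong(\pi_nX)/p$.
\item An $R$-module with a single nonzero homotopy group is determined by that group, and is restricted from an $H\pi_0R$-module.
\end{itemize}

\begin{defn}
A map is a \emph{ghost} if it is zero on $h_*$. An $R$-module $Z$ has \emph{length $\le k$} if there are maps $0=Z_0\to Z_1\to\dots\to Z_k=Z$ whose cofibers admit $H$-module structures.
\end{defn}

By the K\"unneth formula, a ghost smashed with any module is a ghost. In particular, multiplication by $p$, or by a positive-degree element of $\pi_*R$, is a ghost on every module. The next statement is a form of the ghost lemma of Kelly~\cite{Kel65} and Christensen~\cite{Chr98}.

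\begin{lem}\label{lem:ghost}
If $X\to Y$ is a composite of $k$ ghosts and $Z$ has length $\le k$, then $[Y,Z]\to[X,Z]$ is zero.
\end{lem}
\begin{proof}
Restrict a map $Y\to Z$ along the last ghost. By~\eqref{eq:uct} the result is null in $Z_k/Z_{k-1}$, so it lifts to $Z_{k-1}$. Now induct on $k$.
\end{proof}

A \emph{tower}, or filtered $R$-module, is a diagram $\dots\to T_{s+1}\to T_s\to\cdots$ indexed by $\Z$. Its layers are $\gr_sT=T_s/T_{s+1}$, and its abutment is its colimit. Towers form an $\infty$-category $\Fil_R$. Two of them concern us.

The \emph{Adams tower} consists of the smash powers $I^s$ of the fiber $\iota\colon I\to R$ of the unit $R\to H$, with $I^s=R$ for $s\le 0$. For $s\ge0$ it has cofiber sequences
\begin{equation}\label{eq:adams}
I^{s+1}\xrightarrow{\iota\wedge 1} I^s\longrightarrow H\wedge I^s .
\end{equation}
The maps $\iota\wedge 1$ are ghosts, because $h_*R=\F_p$ injects into $h_*H$.

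For the \emph{Whitehead tower}, let $0=n_0<n_1<\cdots$ be the degrees in which $\pi_*R$ is nonzero. Put $P_s=\tau_{\ge n_s}R$ for $s\ge 0$, and $P_s=R$ for $s<0$. For $s\ge 0$ there are cofiber sequences
\begin{equation}\label{eq:post}
P_{s+1}\xrightarrow{j_s}P_s\longrightarrow K_s=\Sigma^{n_s}H\pi_{n_s}R.
\end{equation}
We have $\tau_{\ge x}R=P_{g(x)}$ for all $x\in\Z$, where $g(x)=\lceil x/(2p-2)\rceil$ if $R=\ell$, and
\[
g(8a+k)=4a+0,\ 4a+1,\ 4a+2,\ 4a+3,\ 4a+3,\ 4a+4,\ 4a+4,\ 4a+4\qquad(k=0,\dots,7)
\]
if $R=\ko$. The \emph{Atiyah--Hirzebruch} and \emph{Adams filtrations} of an $R$-module $M$ are
\[
\AH_x(M)=\tau_{\ge x}R\wedge M,\qquad \Ad_s(M)=I^s\wedge M.
\]
The second gives the Adams spectral sequence of Baker--Lazarev~\cite{BL01}.

\begin{thm}[{Debray--Ye--Yu~\cite[\S 1.1]{DYY26}}]\label{thm:map}
There is a natural transformation
\[
\Phi^R\colon\AH_\bullet\Longrightarrow\Ad_{g(\bullet)}
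\]
of functors $\Mod_R\to\Fil_R$ which is the identity in filtration degrees $\le 0$. For every $M$, the composite $\AH_\bullet(M)\to\Ad_{g(\bullet)}(M)\to\Ad_{g(\bullet)}(M)^\wedge_p$ induces the $p$-completion map $M\to M^\wedge_p$ on abutments.
\end{thm}

\begin{rem}
The colimit of $\Ad_\bullet(M)$ is $M$ itself, so the assertion about completion in~\cite{DYY26} has to be read with a completed target, as above. Completing levelwise at $p$ does not change the spectral sequence, since the layers are $H$-modules and so already $p$-complete. For bounded-below $M$, it is the same as completing with respect to the filtration, by Lemma~\ref{lem:conv}. Taking $M$ to be the free $R$-module on a spectrum $X$, we get a map from the Atiyah--Hirzebruch spectral sequence for $R_*(X)$ to the regraded Adams spectral sequence.
\end{rem}

\begin{prop}\label{prop:ghost}
For each $s\ge 0$, $h_*P_s$ is finite-dimensional and $j_s\colon P_{s+1}\to P_s$ is a ghost.
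\end{prop}

\subsection{The complex case}\label{ss:complex}
\begin{proof}[Proof of Proposition~\ref{prop:ghost} for $\ell$]
Since $\pi_*\ell=\Z_{(p)}[v_1]$, multiplication by $v_1^s$ identifies $\Sigma^{n_s}\ell$ with $P_s$. So $h_*P_s$ is a single $\F_p$ in degree $n_s$, and $j_s$ is a ghost for degree reasons.
\end{proof}

\subsection{The real case}\label{ss:real}
Now $R=\ko$ and $p=2$. We need the following two facts.
\begin{itemize}
\item \emph{Bott periodicity.} The groups $\pi_k\ko$, $k\ge 0$, are $\Z,\Z/2,\Z/2,0,\Z,0,0,0$, repeating with period $8$, and each $\Z/2$ is $\eta$ times the preceding group. The Bott classes give $\ko$-linear equivalences $\tau_{\ge 8k}\ko\simeq\Sigma^{8k}\ko$ and $\tau_{\ge 2k-1}\ku=\tau_{\ge 2k}\ku\simeq\Sigma^{2k}\ku$.
\item \emph{Wood's theorem.} There is a cofiber sequence of $\ko$-modules $\Sigma\ko\xrightarrow{\eta}\ko\to\ku$; see~\cite{BG10} or~\cite[\S 1]{Bru12}.
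\end{itemize}

\begin{lem}[{cf.\ Bruner~\cite[Theorem 1]{Bru12}}]\label{lem:wood}
For each $s\ge0$, multiplication by $\eta$ lifts to a map $\eta_s\colon\Sigma P_s\to P_{s+1}$ whose cofiber is a suspension of $\ku$.
\end{lem}
\begin{proof}
Put $n=n_s$, and obtain $\eta_s$ by applying $\tau_{\ge n+1}$ to $\eta\colon\Sigma\ko\to\ko$. Its cofiber $Z$ maps to $\ku$, and by the five lemma this map is an isomorphism on $\pi_k$ for $k\ge n+2$. The only other possible homotopy group of $Z$ is $\pi_{n+1}Z=\pi_{n+1}\ko/\eta\,\pi_n\ko$. This vanishes because $n\equiv0,1,2,4\bmod 8$. So $Z\simeq\tau_{\ge n+2}\ku$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ghost} for $\ko$]
Let $d(X)$ be the total dimension of $h_*X$. In a cofiber sequence $X\xrightarrow{f}Y\to Z$, each of the three dimensions is at most the sum of the other two, and when they are finite,
\begin{equation}\label{eq:rank}
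d(Z)=d(X)+d(Y)-2\operatorname{rank}(h_*f).
\end{equation}

\emph{The covers.} We have $d(\ko)=1$, and $\eta$ is a ghost, so $d(\ku)=2$. By Lemma~\ref{lem:wood}, the numbers $d(P_s)$ are finite and consecutive ones differ by at most $2$. By periodicity $d(P_{4k})=1$. Hence $d(P_s)\le 1,3,5,3$ for $s\equiv0,1,2,3\bmod 4$, respectively.

\emph{The layers.} The map $\eta_0\colon\Sigma\ko\to P_1$ is onto $\pi_1P_1=\Z/2$, so it has rank $1$ by Hurewicz. Then~\eqref{eq:rank} gives $d(P_1)=3$. The map $j_0\colon P_1\to\ko$ is a ghost because $h_0P_1=0$, so $d(H\Z)=4$. Multiplication by $2$ on $H\Z$ is a ghost, so $d(H\F_2)=8$. Altogether:
\begin{center}
\begin{tabular}{lcccc}
\toprule
$s\bmod 4$ & $0$ & $1$ & $2$ & $3$\\
\midrule
upper bound for $d(P_s)+d(P_{s+1})$ & $1+3$ & $3+5$ & $5+3$ & $3+1$\\
$d(K_s)$ & $4$ & $8$ & $8$ & $4$\\
\bottomrule
\end{tabular}
\end{center}
Applying~\eqref{eq:rank} to~\eqref{eq:post}, we find $\operatorname{rank}(h_*j_s)\le 0$ in every case.
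\end{proof}

\subsection{Building the map}\label{ss:build}
From here on, $R$ is again either $\ko$ or $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:map}]
We construct a map of towers $\phi\colon P_\bullet\to I^\bullet$ by the usual comparison argument, as in~\cite[\S 1.3]{DYY26}. Let $\phi_s$ be the identity of $R$ for $s\le 0$. Given $\phi_s$ with $s\ge 0$, the composite
\[
P_{s+1}\xrightarrow{j_s}P_s\xrightarrow{\phi_s}I^s\longrightarrow H\wedge I^s
\]
is null by Proposition~\ref{prop:ghost} and~\eqref{eq:uct}. By~\eqref{eq:adams}, a null-homotopy provides a map $\phi_{s+1}\colon P_{s+1}\to I^{s+1}$ together with a homotopy $(\iota\wedge1)\phi_{s+1}\simeq\phi_sj_s$. No further coherences are needed, since the poset $\Z$ is freely generated, as an $\infty$-category, by its consecutive arrows.

Define $\Phi^R$ on $M$ to be $\phi_{g(\bullet)}\wedge 1_M$. It is natural in $M$, and is the identity in degrees $\le 0$. As the towers are constant in those degrees, the map on abutments is the identity of $M$ before completing, and is $M\to M^\wedge_p$ afterwards.
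\end{proof}

We also record the standard convergence statement, which follows from Lemma~\ref{lem:ghost}.

\begin{lem}\label{lem:conv}
If $M$ is bounded below, then $\lim_s(I^s\wedge M)^\wedge_p\simeq 0$.
\end{lem}
\begin{proof}
The limit is $p$-complete, so it suffices to show $\lim_sI^s\wedge Z\simeq0$ for $Z=M/p$. Fix $k$. The homotopy groups of $Z$ are killed by $p^2$, so $\tau_{\le k}Z$ has length $\le r$ for some $r$, and so does every $I^s\wedge\tau_{\le k}Z$. By Lemma~\ref{lem:ghost}, the map $I^{s+r}\wedge\tau_{\le k}Z\to I^s\wedge\tau_{\le k}Z$ is null for $s\ge 0$. Since $I$ is connective, $\pi_k(I^s\wedge Z)\cong\pi_k(I^s\wedge\tau_{\le k}Z)$. So these groups form a pro-zero tower for each $k$, and the Milnor sequence finishes the proof.
\end{proof}

\section{Hastening the Adams spectral sequence}

In this section we prove Theorem~\ref{thm:hass}. The one step that is not formal is Proposition~\ref{prop:inj}.

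\subsection{The hastened tower}\label{ss:tower}
Fix $n\ge -1$ and put $m=g(n+1)$, so that $P_m=\tau_{\ge n+1}R$. Let $\gamma\colon P_m\to I^m$ be any lift of the cover $P_m\to R$, for instance the map $\phi_m$ built above.

\begin{defn}[{\cite[\S 3]{BHHM08}, \cite[Definition 12.31]{BR21}}]\label{def:hass}
Let $A_s=I^s$ and $B_s=I^{s-m}\wedge P_m$. Define a map of towers $B\to A$ by $1\wedge\gamma$ for $s\ge m$, and by $P_m\xrightarrow{\gamma}I^m\to I^s$ for $s\le m$. Its cofiber $W$ is the \emph{hastened tower}. Thus $W_s=\tau_{\le n}R$ for $s\le 0$, and $W_s=I^{s-m}\wedge W_m$ for $s\ge m$. The \emph{HASS} for $\tau_{\le n}R\wedge M$ is the spectral sequence of $W\wedge M$.
\end{defn}

The algebra of operations $\cB=h^*H$ is dual to the finite-dimensional Hopf algebra $h_*H$ \cite[Theorem 1.1]{BL01}, and the K\"unneth isomorphism respects its action. It is $\cA(1)$ for $\ko$ and $\mathcal E(1)$ for $\ell$ \cite[Lemma 5.1]{Bak20}, but we never use this description. For a graded $\cB$-module $N$, write $\Ext(N)=\Ext_{\cB}(N,\F_p)$. Put $\E=\Ext(\F_p)$ and $C_k=\Sigma^{-k}h^*(\tau_{\ge k}R)$. An $R$-module is of \emph{finite type} if each of its homotopy groups is finitely generated over $\pi_0R$.

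\begin{thm}[{Debray--Ye--Yu~\cite[\S 2.3]{DYY26}}]\label{thm:hass}\hfill
\begin{enumerate}
\item The cover $\tau_{\ge n+1}R\to R$ induces $\E$-linear maps, natural in the $\cB$-module $N$,
\[
f_n\colon\Ext^{s,t}(C_{n+1}\otimes N)\longrightarrow\Ext^{s+m,\,t+m+n+1}(N).
\]
\item There is a contravariant functor $\cQ_n$ from $\cB$-modules to bigraded $\E$-modules, commuting with direct sums, and a natural long exact sequence of $\E$-modules
\begin{multline*}
\dots\to\Ext^{s-m,\,t-m-n-1}(C_{n+1}\otimes N)\xrightarrow{f_n}\Ext^{s,t}(N)\xrightarrow{\partial_n}\cQ_n^{s,t}(N)\\
\to\Ext^{s-m+1,\,t-m-n-1}(C_{n+1}\otimes N)\to\cdots.
\end{multline*}
\item If $M$ is a bounded-below $R$-module of finite type, the HASS has the form
\[
E_2^{s,t}=\cQ_n^{s,t}(h^*M)\Longrightarrow\pi_{t-s}(\tau_{\le n}R\wedge M)^\wedge_p
\]
and converges strongly. The map $M\to\tau_{\le n}R\wedge M$ is covered by a map from the Adams spectral sequence of $M$ to the HASS, given on $E_2$ by $\partial_n$.
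\end{enumerate}
\end{thm}

\begin{rem}
Like $\Ext$, the functor $\cQ_n$ sends arbitrary sums to products; these are again sums when the original sum is finite in each degree. In~\cite{DYY26}, parts (1) and (2) are stated for $f_{n-1}$, and the $\cQ$-term of the long exact sequence carries different indices. We have indexed it so that $\partial_n$ preserves bidegrees, as part (3) requires.
\end{rem}

\begin{exm}
For supercohomology, $R=\ko$, $n=2$ and $m=3$. Since $\tau_{\ge3}\ko=\tau_{\ge4}\ko$, we have $C_3=\Sigma C_4$, and $f_2$ becomes the map $\Ext^{s,t}(C_4\otimes N)\to\Ext^{s+3,t+7}(N)$ used for the computations in~\cite{DYY26}.
\end{exm}

\subsection{Injectivity of the lifts}\label{ss:inj}
As in~\cite[\S 3]{BHHM08} and~\cite[\S 2.3]{DYY26}, injectivity comes from the Adams filtration of the bottom class. Here we bound that filtration using Lemma~\ref{lem:ghost}, and we need no information about $h_*I^s$.

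\begin{prop}\label{prop:inj}
For $s\ge 0$, every lift $\gamma\colon P_s\to I^s$ of the cover $P_s\to R$ is injective on $h_*$.
\end{prop}
\begin{proof}
Put $k=n_s$, and let $x$ generate the cyclic $\pi_0R$-module $\pi_kP_s=\pi_kR$. The module $Z=(\tau_{\le k}R)/p$ is built from $K_0/p,\dots,K_s/p$. Each $K_i/p\simeq K_i\wedge_{H\pi_0R}H$ is an $H$-module, so $Z$ has length $\le s+1$. By Lemma~\ref{lem:ghost}, the composite $I^{s+1}\to R\to Z$ is null. But $x$ is not divisible by $p$, so it is nonzero in $\pi_kZ$. Therefore $\gamma x\in\pi_kI^s$ does not lift to $I^{s+1}$. By~\eqref{eq:adams}, its image in $h_kI^s$ is nonzero.

Use~\eqref{eq:uct} to choose $c\colon I^s\to\Sigma^kH$ sending $\gamma x$ to $1$. By Hurewicz, a map $P_s\to\Sigma^kH$ is determined by its value on $x$. So $c\gamma$ is the composite
\[
P_s\longrightarrow K_s\longrightarrow\Sigma^kH,
\]
where the second map is reduction mod $p$. The first map is injective on $h_*$ because $j_s$ is a ghost. The second is either an equivalence or the cofiber map of the ghost $p$, so it is injective on $h_*$ too. Hence so is $c\gamma$, and so is $\gamma$.
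\end{proof}

\subsection{The $E_2$-page}\label{ss:E2}
What remains is the argument of~\cite[Proposition 3.1]{BHHM08} and~\cite[Proposition 12.33]{BR21}, which we write out for $R$-modules.

For a tower $T$, the connecting maps make $D_s(T)=h^*(\Sigma^s\gr_sT)$ into a chain complex of $\cB$-modules. Suppose each layer of $T$ is a sum of shifts of $H$, finitely many in each degree. Then $D(T)$ is a complex of free modules, and evaluation identifies the $E_1$-page of $T$, with its differential, as
\begin{equation}\label{eq:E1}
E_1^{s,t}=\pi_{t-s}\gr_sT\cong\Hom_{\cB}(D_s(T),\Sigma^t\F_p).
\end{equation}
This applies to $A$, $B$ and $W$, whose layers have the form $H\wedge Y$ with $h_*Y$ finite-dimensional. Note that $\gr_sW=H\wedge I^s$ for $0\le s<m$.

\begin{proof}[Proof of Theorem~\ref{thm:hass}]
The maps $\iota\wedge 1$ are ghosts, so the sequences~\eqref{eq:adams} are short exact in cohomology and splice together. Thus $D(A)$ is a free resolution of $\F_p$. In the same way $D(B)$ is a free resolution of $h^*(\Sigma^mP_m)=\Sigma^{m+n+1}C_{n+1}$, shifted to begin in homological degree $m$. The map $\gr_sB\to\gr_sA$ has zero source if $s<m$, and is $1\wedge\gamma$ if $s\ge m$. By Proposition~\ref{prop:inj} and the K\"unneth formula it is injective on $h_*$. We therefore have a short exact sequence of complexes of free modules
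\begin{equation}\label{eq:ses}
0\longrightarrow D(W)\longrightarrow D(A)\longrightarrow D(B)\longrightarrow 0.
\end{equation}

Tensor~\eqref{eq:ses} with $N$ over $\F_p$. It stays exact, and its terms stay free because $\cB$ is a Hopf algebra. Define
\[
\cQ_n^{s,t}(N)=H^s\,\Hom_{\cB}(D(W)\otimes N,\Sigma^t\F_p).
\]
This is the group of maps $D(W)\otimes N\to\Sigma^t\F_p[s]$ in the derived category of $\cB$, so $\E$ acts on it by composition. The formula takes sums in $N$ to products. As each $D_s(W)$ is finite-dimensional, each bidegree involves only finitely many degrees of $N$. Since $D(A)\otimes N$ resolves $N$ and $D(B)\otimes N$ is a shifted resolution of $\Sigma^{m+n+1}C_{n+1}\otimes N$, the long exact sequence obtained from~\eqref{eq:ses} is the one in part~(2). Its map $f_n$ comes from $B\to A$, which in filtration $0$ is the cover $\tau_{\ge n+1}R\to R$. This proves (1) and (2).

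Now let $M$ be bounded below and of finite type, so that it can be built with finitely many $R$-cells in each degree. Then~\eqref{eq:E1} applies to $T\wedge M$ for $T=A,W$, and the K\"unneth formula gives $D(T\wedge M)\cong D(T)\otimes h^*M$, naturally in $T$. So the HASS has $E_2$-page $\cQ_n(h^*M)$, and the map of towers $A\wedge M\to W\wedge M$ induces $\partial_n$ on $E_2$. In filtration $0$ this map is $M\to\tau_{\le n}R\wedge M$.

Finally, complete $W\wedge M$ levelwise at $p$, which does not change its layers. The completed tower has limit $0$, by Lemma~\ref{lem:conv} applied to $W_m\wedge M$. So the HASS converges conditionally to the homotopy of $(\tau_{\le n}R\wedge M)^\wedge_p$. The groups $E_1^{s,t}$ are finite and vanish for $s<0$, and by Boardman's criterion~\cite[Theorem 7.1]{Boa99} a conditionally convergent spectral sequence with these properties converges strongly. Since $\tau_{\le n}R\wedge M$ is of finite type, the homotopy groups of its completion are the completions of its homotopy groups.
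\end{proof}

\end{document}
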